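# Parameter Synthesis in Markov Decision Processes at Every Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler, Junges, Pérez and Katoen proved that deciding whether some parameter values make a simple parametric Markov decision process (pMDP) meet a reachability threshold is ETR-complete, and is in NP for a fixed number of parameters. We refine this classification by the margin $\varepsilon$ with which the threshold is met or missed. For exponentially small margins, every variant is NP-complete. This includes demonic non-determinism, although suitable parameter values may need exponentially many bits. Limit-sure reachability is NP-complete too, while doubly exponentially small margins give ETR-completeness. For pMDPs of size $N$ with $k$ parameters and arbitrary polynomial labels, we solve the problem over the whole parameter space in time $(N^k/\varepsilon)^{O(k)}$. Under the Exponential Time Hypothesis, both exponents are optimal up to constant factors. In particular, a constant margin takes time $N^{\Theta(k^2)}$, whereas parametric Markov chains can be solved exactly in time $N^{O(k)}$.

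## 1 Introduction

Markov decision processes (MDPs) describe systems that combine random behaviour with non-deterministic choice. Their transition probabilities are rarely known exactly, and one unknown quantity often governs many transitions. Parametric MDPs (pMDPs) express this by labelling transitions with polynomials in shared parameters. Without non-determinism, they are parametric Markov chains (pMCs).

Parameter synthesis asks for parameter values under which the probability of reaching a target is above, or below, a threshold. The bound may be required for some scheduler (angelic non-determinism) or for all schedulers (demonic non-determinism). Winkler, Junges, Pérez and Katoen [22, 14] mapped out the complexity of these problems for simple pMDPs. Their central result is completeness for the existential theory of the reals (ETR), for pMCs with non-strict thresholds and for demonic pMDPs with any comparison. For a fixed number of parameters they proved membership in NP.

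This paper determines how the complexity depends on the *margin* between the best achievable probability and the threshold. A margin does not obviously help. Even approximately optimal parameter values can need exponentially many bits [22], and on a cycle a tiny absolute error in one transition can change the outcome completely. Table 1 summarises the classification. Its main new parts are the following.

- For simple pMDPs, and more generally for affine labels, the upper bound drops from ETR to NP whenever the margin is at least $2^{-\mathrm{poly}}$. The certificate is an exact solution of the Bellman inequalities, written as short sums of powers of two.
- For $k$ parameters and arbitrary polynomial labels, there is a deterministic algorithm with running time $(N^k/\varepsilon)^{O(k)}$.
- Both exponents are necessary under the Exponential Time Hypothesis (ETH). The quadratic exponent arises because a pMDP can read $\Omega(k^2\log N)$ bits from the orders of magnitude of $k$ parameters.

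None of these results assumes that probabilities are bounded away from zero.

**Related work.** Chonev [7] placed approximate reachability for augmented interval Markov chains in NP when the graph is known and the probabilities are bounded away from zero. Frederiksen and Miltersen [10] used floating-point strategies to approximate concurrent reachability games in $\mathrm{TFNP}[\mathrm{NP}]$, despite the doubly exponentially small probabilities that these games require [11]. Bose, Ibsen-Jensen and Totzke [6] extended that approach to bounded-memory strategies under partial information, and proved NP-hardness of approximation for one player. Their methods give NP membership for simple pMCs with a margin, and hence for angelic non-determinism. For demonic non-determinism they need a further quantifier over schedulers. We take floating-point instantiations from this line of work and remove that quantifier.

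Asadi et al. [1] proved that limit-sure reachability with memoryless policies in partially observable MDPs is NP-complete. This corresponds to the pMC case of our limit problem. Stability under relative perturbations is classical, see Solan [18]. Hutschenreiter, Baier and Klein [12] gave the polynomial-time algorithm for pMCs with a fixed number of parameters.

A single strict polynomial inequality is known to be ETR-hard [16], and this has been applied to robust MDPs [9, 19]. The pMC lower bounds in Section 6 are routine adaptations of these results and of [7], included to complete the table. Our pMDP lower bounds use ideas from neural network theory: bit extraction [4], iterated folding [20], and the expansion of $x(1-x)$ in tent maps [23].

## 2 Preliminaries

### 2.1 Parametric Markov models

**Definition 1 (pMDP).** A *pMDP* $\mathcal M=(S,X,\mathit{Act},s_\iota,P)$ has finite sets of states, parameters and actions, an initial state, and labels $P\colon S\times \mathit{Act}\times S\to\mathbb Q[X]$. A *transition* is a triple $e$ whose label $P_e$ is not the zero polynomial. The set $\mathit{Act}(s)$ of actions that have a transition from $s$ is non-empty. In a *pMC* it is a singleton.

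An instantiation $\mathit{val}\in\mathbb R^X$ is *well-defined* if it turns every row $P(s,a,\cdot)$ with $a\in \mathit{Act}(s)$ into a distribution. It then yields an MDP $\mathcal M[\mathit{val}]$. Its *support* is the set of transitions with positive probability. It is *graph-preserving* if the support contains all transitions. These instantiations form the spaces $\mathcal P^{\mathrm{wd}}$ and $\mathcal P^{\mathrm{gp}}$.

A pMDP is *affine* if all labels have degree at most one. It is *simple* if each row is a constant distribution or has two transitions, labelled $x$ and $1-x$. The two spaces are then $[0,1]^X$ and $(0,1)^X$. It is *acyclic* if its only cycles are self-loops on absorbing states.

Coefficients are written in binary and exponents in unary. The latter is immaterial for affine pMDPs; see also Remark 18. We write $n=|S|$ and $k=|X|\ge1$.

**Schedulers and reachability.** Fix a non-empty target set $T$. Schedulers are memoryless and deterministic. Let $\mathit{sol}^\sigma_s[\mathit{val}]$ be the probability of reaching $T$ from $s$ under $\sigma$. Let $\mathit{minsol}_s$ and $\mathit{maxsol}_s$ be its minimum and maximum over $\sigma$. We omit the subscript for $s_\iota$. In an MDP, one scheduler attains the minimum at all states simultaneously, and likewise for the maximum. For rational MDPs, both are computable in polynomial time [2, 15].

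Let $Z_\sigma$ be the set of states without a path to $T$ under $\sigma$, and let $Z=\bigcup_\sigma Z_\sigma$. The set $Z$ can be computed from the support in polynomial time [2].

**Definition 2 (Potential).** A *potential of height* $D>0$ for an MDP is a map $v\colon S\to[0,D]$ with $v=D$ on $T$. Its *drift* at $s\notin T$ and $a\in \mathit{Act}(s)$ is
$$\sum_{s'}P(s,a,s')\,\bigl(v(s')-v(s)\bigr).$$
It is an *upper potential* if all drifts are at most $0$. It is a *lower potential* if all drifts are at least $0$ and $v=0$ on $Z$.

The next lemma is standard.

**Lemma 3.** An upper potential satisfies $\mathit{maxsol}_s\le v(s)/D$, and a lower potential satisfies $\mathit{minsol}_s\ge v(s)/D$. The vectors $(\mathit{maxsol}_s)_s$ and $(\mathit{minsol}_s)_s$ are, respectively, an upper and a lower potential of height $1$.

### 2.2 Existential theory of the reals

ETR is the class of problems that reduce in polynomial time to the truth of existential sentences over $(\mathbb R,+,\cdot,0,1,<)$. We use two results from real algebraic geometry. The first is quantifier elimination combined with Cauchy's root bound.

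**Lemma 4** ([5, Theorems 14.16 and 13.22]). Consider $r$ integer polynomials of degree at most $d\ge2$ with coefficients of at most $\tau$ bits.

1. Let $\Phi(x_1,\dots,x_k,t)$ be a Boolean combination of sign conditions on them. Then $\{t\mid\exists x\,\Phi(x,t)\}$ is a finite union of points and intervals. Its non-zero endpoints have absolute value at least $2^{-\tau d^{O(k)}}$.
2. If they have $k$ variables, the sign vectors that they realise on $\mathbb R^k$ can be listed in time $(rd)^{O(k)}\tau^{O(1)}$.

Throughout, $\varphi$ denotes a CNF formula with $m$ variables and $M$ clauses of three literals each. ETH [13] states that, for some $\delta>0$, satisfiability cannot be decided in time $2^{\delta m}\mathrm{poly}(|\varphi|)$.

## 3 Problem landscape

The input is a pMDP, a target set and a rational threshold $\lambda$, of total size $N$.

**Decision problems.** A *variant* consists of a function $f\in\{\mathit{minsol},\mathit{maxsol}\}$, a space $\mathcal P\in\{\mathcal P^{\mathrm{wd}},\mathcal P^{\mathrm{gp}}\}$, and the choice of a lower or an upper bound on $f$. Lower bounds on $\mathit{minsol}$ and upper bounds on $\mathit{maxsol}$ are *demonic*. The other variants are *angelic*.

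The *exact problems* ask whether some $\mathit{val}\in\mathcal P$ meets the bound $\lambda$, strictly or non-strictly. For $\lambda=\frac12$, these are the problems $\exists\forall\mathrm{Reach}^{\bowtie}_*$ and $\exists\exists\mathrm{Reach}^{\bowtie}_*$ of [22].

**Definition 5 (Gap and limit problems).** For a lower-bound variant and a margin $0<\varepsilon<\frac12$, the *gap problem* is to distinguish between

- *positive* instances, where $f[\mathit{val}]\ge\lambda+\varepsilon$ for some $\mathit{val}\in\mathcal P$, and
- *negative* instances, where $f[\mathit{val}]\le\lambda-\varepsilon$ for all $\mathit{val}\in\mathcal P$.

The *limit problem* asks whether $\sup_{\mathcal P}f=1$. For upper-bound variants, replace $f$ by $1-f$ and $\lambda$ by $1-\lambda$.

A gap problem belongs to a class if some language in the class separates its positive from its negative instances. Reductions must respect the promise. Both exact problems solve the gap problem. Hence all gap problems are in ETR [22, 14], and lower bounds for them also apply to the exact problems.

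| Margin $\varepsilon$ | Fixed number of parameters, any labels | Arbitrary number, simple or affine | Arbitrary number, any labels |
|---|---|---|---|
| $1/b$ | in P [Thm. 13] | NP-complete [Thm. 7, Prop. 22] | ETR-complete [Prop. 23] |
| $2^{-b}$ | NP-complete [Prop. 14, Thm. 19] | NP-complete [Thm. 7, Prop. 22] | ETR-complete |
| $2^{-2^b}$, or exact | NP-complete | ETR-complete [Prop. 23] | ETR-complete |

*Table 1. The complexity of each variant for pMDPs, with $b$ given in unary. The last two columns also hold for pMCs.*

**Theorem 6.** Table 1 holds for each of the eight variants. Moreover:

1. The limit problem for affine pMDPs is NP-complete.
2. The gap problem for arbitrary pMDPs can be solved in time $(N^k/\varepsilon)^{O(k)}$.
3. Under ETH, the exponents of $N$ and of $1/\varepsilon$ are optimal up to constant factors, already for simple pMDPs.

Item 1 follows from Theorem 7 and Proposition 22. Item 2 is Theorem 13, and Corollary 21 states item 3 precisely. Proofs omitted from the main text are in the appendix.

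## 4 Short certificates for affine pMDPs

In this section the number of parameters is unbounded.

**Theorem 7.** For affine pMDPs, the gap problem with $\varepsilon=2^{-b}$ and the limit problem are in NP.

**Sparse numbers.** A *sparse number* is a sum $\sum_i q_i2^{e_i}$, given by a list of rationals $q_i$ and integers $e_i$, all in binary. The following observation is also used in [8].

**Lemma 8.** The sign of a sparse number can be computed in polynomial time.

A *certificate* consists of an instantiation $\mathit{val}\in\mathcal P$ and a potential $v$ of height $D$, all given by sparse numbers. For an angelic variant it also contains a scheduler $\sigma$. The potential must be a lower potential for a lower-bound variant and an upper potential otherwise. It refers to $\mathcal M[\mathit{val}]$ in the demonic case, and to the chain induced by $\sigma$ in the angelic case.

The *value* of the certificate is $\nu=v(s_\iota)/D$. By Lemma 3, it bounds $f[\mathit{val}]$ in the required direction.

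Certificates can be checked in polynomial time. Every label evaluates to a sparse number, and every drift is a sum of products of two sparse numbers. Lemma 8 therefore gives the support, from which we compute $Z$ or $Z_\sigma$, and decides all the inequalities.

**Bounding the exponents.** Call $\mathit{val}$ *$E$-separated* if all non-zero transition probabilities, and all positive differences among the numbers $0$, $1$ and $f_s[\mathit{val}]$ for $s\in S$, are at least $2^{-E}$.

**Lemma 9.** There is an integer constant $c$ such that the following holds for every pMDP.

1. Let $\lambda'$ be a rational of $B$ bits and ${\bowtie}\in\{\le,\ge\}$. If some instantiation in $\mathcal P$ satisfies $f\bowtie\lambda'$, then so does a $BN^{ck}$-separated one.
2. If $\mathcal P\neq\emptyset$, each of $\inf_{\mathcal P}f$ and $1-\sup_{\mathcal P}f$ is zero or at least $2^{-N^{ck}}$.

**Rounding a potential.** The values of two states may agree in exponentially many digits, and their difference may still determine the sign of a drift. We therefore round the differences between consecutive values. To make room for the error, we first rescale these differences geometrically.

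Call two transition functions *$\beta$-close*, for $\beta\ge1$, if $\beta^{-1}P\le P'\le\beta P$ entrywise. For a potential $v$ of height $1$, let $0=u_0<\dots<u_r=1$ be its values together with $0$, so that $r\le n$. Its *steps* are $d_i=u_i-u_{i-1}$.

**Lemma 10.** Let $P$ and $P'$ be $\beta$-close, and let $v$ be an upper potential of height $1$ for $P$. Let $c_1,\dots,c_r>0$ satisfy $c_{i+1}\le\beta^{-2}c_i$, and put
$$v'(s)=\sum_{i\le j}c_id_i\quad\text{if }v(s)=u_j,\qquad D=\sum_{i\le r}c_id_i .$$
Then $v'$ is an upper potential of height $D$ for $P'$. The same holds for lower potentials if $c_{i+1}\ge\beta^2c_i$. In both cases, with $\kappa=\max_i c_i/\min_i c_i$,
$$v'/D\le\kappa v\qquad\text{and}\qquad 1-v'/D\le\kappa(1-v).\tag{1}$$

*Proof.* Fix $s\notin T$ with $v(s)=u_j$, and an action. Write the drift of $v$ as $\mathit{up}-\mathit{down}$, where the two non-negative terms collect the successors with larger and with smaller value. Define $\mathit{up}'$ and $\mathit{down}'$ likewise for $v'$ and $P'$.

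For an upper potential, $\mathit{up}\le\mathit{down}$. If $\mathit{up}=0$, then $\mathit{up}'=0$. Otherwise both terms are positive, so $0<j<r$. An upward move crosses only steps $i\ge j+1$, and a downward move only steps $i\le j$. Hence
$$\mathit{up}'\le\beta c_{j+1}\,\mathit{up}\le\beta^{-1}c_j\,\mathit{down}\le\mathit{down}' .$$
For a lower potential, either $\mathit{down}=\mathit{down}'=0$, or
$$\mathit{down}'\le\beta c_j\,\mathit{down}\le\beta^{-1}c_{j+1}\,\mathit{up}\le\mathit{up}'.$$
The supports agree, so $Z$ is unchanged and $v'$ vanishes on it. Finally, (1) follows from $D\ge\min_i c_i$. ∎

This also gives a perturbation bound of the kind found in [18].

**Corollary 11.** In $\beta$-close MDPs, the values of $f$ differ by at most $\beta^{2n}-1$.

*Proof.* For any $\sigma$, apply Lemma 10 to the induced chains, with $v=(\mathit{sol}^\sigma_s)_s$ and $c_i=\beta^{-2i}$. By Lemma 3, the reachability probability grows by a factor of at most $\beta^{2n}$. Exchange the two MDPs for the converse bound, and then optimise over $\sigma$. ∎

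**Lemma 12.** Let $\mathcal M$ be affine, let $\mathit{val}\in\mathcal P$ be $E$-separated, and let $0<\theta\le1$. There is a certificate of size $\mathrm{poly}(N,\log E,\log(1/\theta))$ whose value satisfies
$$\nu\le(1+\theta)f[\mathit{val}]\qquad\text{and}\qquad1-\nu\le(1+\theta)(1-f[\mathit{val}]).$$

*Proof of Theorem 7.* We treat upper-bound variants. For lower-bound variants, argue with $1-f$, $1-\nu$ and $1-\lambda$.

For the gap problem, guess a certificate and accept if it is valid and $\nu<\lambda$. No negative instance is accepted. For a positive instance, Lemma 9(1) gives an $E$-separated instantiation with $f\le\lambda-\varepsilon$ and $E=O(N+b)N^{ck}$. Since $k\le N$, the number $\log E$ is polynomial. Lemma 12 with $\theta=\varepsilon/2$ gives an accepted certificate of polynomial size.

For the limit problem, accept if $\nu<\gamma$, where $\gamma=2^{-N^{ck}}$ is a sparse number of polynomial size. Acceptance implies $\inf f=0$ by Lemma 9(2). Conversely, let $\inf f=0$. Lemma 9(1) with $\lambda'=\gamma/4$ gives an $E$-separated instantiation with $f\le\gamma/4$ and $E=O(N^{2ck})$. Apply Lemma 12 with $\theta=1$. ∎

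## 5 Fixing the number of parameters

### 5.1 Upper bounds

Here the labels are arbitrary polynomials.

**Theorem 13.** The gap problem can be solved in time $(N^k/\varepsilon)^{O(k)}$.

*Proof.* By shrinking $\varepsilon$ by a factor of at most two, we may assume that $1/\varepsilon$ is an integer. By Lemma 9(1), every positive instance has an $E$-separated witness with $E=O(N+\log(1/\varepsilon))N^{ck}$. Put $\mu=4n/\varepsilon$, $\beta=1+1/\mu$ and
$$\Gamma=\{\,j/(\mu2^i)\mid \mu\le j\le2\mu,\ 1\le i\le E\,\}.$$
This grid runs from $2^{-E}$ to $1$, and consecutive points have ratio at most $\beta$.

List the realisable sign vectors of the polynomials $P_e$, the polynomials $P_e-\gamma$ for $\gamma\in\Gamma$, and the row sums minus one. Their number, degrees and bit sizes are $(N^k/\varepsilon)^{O(1)}$. By Lemma 4(2), this takes the claimed time. Keep those sign vectors which say that the instantiation lies in $\mathcal P$ and that every positive transition probability is at least $2^{-E}$.

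Each such vector determines the result of rounding all positive probabilities down to $\Gamma$. Normalising the rows gives a rational MDP that is $\beta$-close to $\mathcal M[\mathit{val}]$ for every $\mathit{val}$ with this sign vector. By Corollary 11, the error in $f$ is at most $e^{\varepsilon/2}-1<\varepsilon$. Solve each of these MDPs, and accept if one of them meets the bound $\lambda$. ∎

The proof of Lemma 9 also extends the NP bound of [22] beyond simple pMDPs, and recovers the bound of [12] for pMCs.

**Proposition 14.** The exact problems can be solved in non-deterministic time $N^{O(k)}$, and for pMCs in deterministic time $N^{O(k)}$.

### 5.2 Lower bound in the size of the model

**Theorem 15.** Given a variant, a formula $\varphi$, and integers $k\ge1$ and $t\ge2$, one can construct a simple pMDP with $2k$ parameters in time $\mathrm{poly}(|\varphi|,k,t,2^{m/k^2})$. For $\lambda=\frac12$ and $\varepsilon=\frac12-2^{-t}$, it is a positive instance if $\varphi$ is satisfiable, and a negative instance otherwise.

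**Computing with exponents.** Write $x_i=2^{-w_i}$. Multiplying probabilities adds their exponents. A minimising scheduler selects the larger of two exponents. A fair coin selects the smaller one, up to an additive error of $1$. One scheduler therefore provides both operations.

A *min-max program* of length $J$ is a list of functions $h_1,\dots,h_J$ of $w$, with output $h_J$. Each $h_i$ has one of the forms
$$\ell,\qquad\min(h_j+\ell,\ h_{j'}+\ell'),\qquad\max(h_j+\ell,\ h_{j'}+\ell'),$$
where $j,j'<i$ and $\ell,\ell'$ are affine forms with integer coefficients. The *envelope* $\Omega$ is the affine form in which each coefficient, including the constant term, is the largest absolute value of that coefficient in the program. Negating all forms and exchanging $\min$ with $\max$ gives a program for $-h_J$ with the same length and envelope.

Let $\ell=c_0+\sum_ic_iw_i$ have non-negative integer coefficients. The *path for $\ell$* flips $c_0$ fair coins and, for each $i$, flips $c_i$ coins of bias $x_i$. It succeeds if all of them show heads, which has probability $2^{-\ell(w)}$.

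**Lemma 16.** A min-max program with output $h$ can be turned into an acyclic simple pMDP, with one target and one sink, such that
$$2^{-J}\le \mathit{minsol}[x]\cdot2^{\,h(w)+J\Omega(w)}\le1$$
whenever all $x_i\in(0,1]$. The construction takes time polynomial in $J$, the number of variables and the sum of the coefficients of $\Omega$.

**Storing an assignment.** We use $k$ exponents as scales $1,2^q,2^{2q},\dots$. Coefficients below $2^q$ then produce $kq$ consecutive powers of two. With these, we read $kq$ bits from each of $k$ further exponents.

**Lemma 17.** Let $q=\lceil m/k^2\rceil$. In time $\mathrm{poly}(|\varphi|,k)$ one can construct a min-max program in $w_1,\dots,w_{2k}$, without constant terms and with coefficients of absolute value at most $2^q$, whose output $h$ has the following properties.

1. If $\varphi$ is unsatisfiable, then $h\le0$ everywhere.
2. If $\varphi$ is satisfiable and $U>0$, there is a point $w$ with $h(w)\ge U$ and
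$$U\le w_i\le 2U+2^q(w_1+\dots+w_{i-1})\quad\text{for all }i.\tag{2}$$

*Proof.* Name the variables $u_0,\dots,u_{k-1},y_1,\dots,y_k$, in this order, and put $L=kq$. For $0\le j<L$, let $a_j=2^{\,j\bmod q}\,u_{\lfloor j/q\rfloor}$. For $1\le i\le k$, define
$$z_{i,L-1}=y_i-a_{L-1},\qquad z_{i,j}=|z_{i,j+1}|-a_j\quad(0\le j<L-1).$$
The program computes both signs of each of these functions, using
$$z_{i,j}=\max(z_{i,j+1}-a_j,\ -z_{i,j+1}-a_j),\qquad -z_{i,j}=\min(-z_{i,j+1}+a_j,\ z_{i,j+1}+a_j).$$
There are $k^2q\ge m$ pairs $(i,j)$. Assign one to each Boolean variable, and represent its two literals by $z_{i,j}$ and $-z_{i,j}$. Let $h$ be the minimum, over all clauses, of the maximum of the clause's literals. If $h(w)>0$, the signs of the $z_{i,j}$ give a satisfying assignment. This proves the first claim.

For the second, extend a satisfying assignment to signs $\chi_{i,j}\in\{\pm1\}$. Set $u_l=2^{lq+1}U$, so that $a_j=2^{j+1}U$. Define
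$$\zeta_{i,0}=\chi_{i,0}U,\qquad\zeta_{i,j+1}=\chi_{i,j+1}(\zeta_{i,j}+a_j),\qquad y_i=\zeta_{i,L-1}+a_{L-1}.$$
By induction, $U\le|\zeta_{i,j}|\le(2^{j+1}-1)U$ and $\zeta_{i,j}+a_j\ge U$. Hence $\zeta_{i,j}$ has sign $\chi_{i,j}$, and downward induction gives $z_{i,j}=\zeta_{i,j}$. Thus $h\ge U$. Finally, $u_0=2U$, $u_{l+1}=2^qu_l$ and $U\le y_i\le2^{L+1}U=2^qu_{k-1}$, which gives (2). ∎

*Proof of Theorem 15.* A *race* between two trials selects one of them by a fair coin and runs it. On success it takes the exit of that trial, and on failure it starts again. If the success probabilities satisfy $p_1+p_2>0$, the race ends almost surely, and the odds of the first exit are $p_1/p_2$.

Take the program of Lemma 17 and let $J$ be its length. Put $R=J+t$ and $U=2R+1$. Subtract $R$ in its last instruction, to obtain a program for $H=h-R$ with envelope $\Omega$. Our pMDP consists of $2k$ guards followed by a final race. It has absorbing states *pass* and *fail*.

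*The final race.* A pMDP from Lemma 16 serves as a trial that succeeds when its target is reached.

- In the demonic construction, the pMDP for $-H$ exits to *pass*, and the path for $J\Omega$ exits to *fail*. If all $x_i>0$, the minimal odds of passing lie in $[2^{H-J},2^H]$.
- In the angelic construction, the path exits to *pass*, and the pMDP for $H$ exits to *fail*. If all $x_i>0$, the maximal odds of passing lie in $[2^H,2^{H+J}]$.

If $\varphi$ is unsatisfiable, these odds are at most $2^{J-R}=2^{-t}$. If $\varphi$ is satisfiable, they are at least $2^{U-R-J}=2^{t+1}$ at the point from Lemma 17(2). That point is graph-preserving.

*The guards.* They handle parameters that are zero. Guard $i$ is a race between the path for $w_i$, which exits to the next stage, and the path for
$$2U+2^q(w_1+\dots+w_{i-1})+t+1+2k,$$
which exits to *fail*. By (2), at the point above the guards together fail with probability at most $2k\cdot2^{-t-1-2k}\le2^{-t-1}$.

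If $x_i$ is the first parameter equal to zero, the earlier guards end almost surely and guard $i$ fails almost surely. If no parameter is zero, all races end almost surely. So the probabilities of *pass* and *fail* sum to one, for every well-defined instantiation and every scheduler.

Consider the minimal probability of *pass* in the demonic construction and the maximal one in the angelic construction. If $\varphi$ is satisfiable, it is at least $1-2^{-t}$ at a graph-preserving point. Otherwise, it is at most $2^{-t}$ on all of $\mathcal P^{\mathrm{wd}}$. Take *pass* as the target for lower-bound variants and *fail* for upper-bound variants. ∎

**Remark 18.** With binary exponents, $c$ consecutive flips of $x$ can be replaced by one row labelled $x^c$ and $1-x^c$. For $k=1$ the construction then has polynomial size. So the gap problem becomes NP-hard with two parameters and $\varepsilon=\frac14$. Unless $\mathrm P=\mathrm{NP}$, Theorem 13 does not extend to binary exponents.

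### 5.3 Lower bound in the margin

**Theorem 19.** Given a variant, a formula $\varphi$ and $1\le k\le m$, one can construct in polynomial time an acyclic simple pMDP with $k$ parameters and a margin $\varepsilon\ge2^{-O(m/k)}M^{-O(1)}$. For $\lambda=\frac12$, it is a positive instance if $\varphi$ is satisfiable, and a negative instance otherwise.

This time we read digits of the parameters themselves. Let $g_0(x)=x$ and $g_{j+1}=2\min(g_j,1-g_j)$ be the iterates of the tent map. Their squares obey a recurrence that needs only minima, positive combinations and constants:
$$g_{j+1}^2=4\min\bigl(g_j^2,(1-g_j)^2\bigr),\qquad(1-g_{j+1})^2=2g_j^2+2(1-g_j)^2-1.\tag{3}$$

**Lemma 20.** In time $\mathrm{poly}(J)$ one can construct rationals $c_0,\dots,c_J\in[0,1]$ and an acyclic simple pMDP with one parameter. For each $j\le J$, it has states whose minimal reachability probabilities are $c_j+5^{-j}g_j^2$ and $c_j+5^{-j}(1-g_j)^2$.

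*Proof of Theorem 19.* Let $L=\lceil m/k\rceil$. Assign to each Boolean variable its own pair $(i,l)$ with $1\le i\le k$ and $0\le l<L$. The *reading* of its positive literal is $g_{2l}(x_i)$, and that of its negative literal is $1-g_{2l}(x_i)$. For a reading $y$, define
$$\tau(y)=y-\tfrac12g_1(y),\qquad\psi(y)=1-y-\tfrac14g_2(y).$$
Both are non-negative on $[0,1]$. If $y\ge\frac34$, then $\tau\ge\frac12$ and $\psi=0$. If $y\le\frac12$, then $\tau=0$ and $\psi\ge\frac12$. Put
$$\Phi_\forall=\min_{\text{clauses}}\ \operatorname*{avg}_{\text{literals}}\ \tau,\qquad\Phi_\exists=\operatorname*{avg}_{\text{clauses}}\ \min_{\text{literals}}\ \psi .$$

Suppose that $\varphi$ has a satisfying assignment. The map $g_2$ sends each of $[0,\frac14]$ and $[\frac34,1]$ onto $[0,1]$. Choosing preimages backwards from $g_{2L}(x_i)=\frac12$, we find $x\in(0,1)^k$ at which every true literal has reading at least $\frac34$. There $\Phi_\forall\ge\frac16$ and $\Phi_\exists=0$.

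If $\varphi$ is unsatisfiable, then at every $x\in[0,1]^k$ some clause has all its readings at most $\frac12$. Hence $\Phi_\forall=0$ and $\Phi_\exists\ge\frac1{2M}$. For both functions, the threshold $\vartheta=\frac1{12M}$ separates the two cases with margin $\vartheta$.

*Expressing the literals by squares.* Iterating the identity
$$g_j(1-g_j)=\tfrac14g_{j+1}^2+\tfrac12g_{j+1}(1-g_{j+1})$$
shows that $\pi_j=\sum_{r=1}^R2^{-r-1}g_{j+r}^2$ is within $2^{-R-2}$ of $g_j(1-g_j)$. So $g_j^2+\pi_j$ and $(1-g_j)^2+\pi_j$ approximate $g_j$ and $1-g_j$ with the same error. Choose $R=\lceil\log_2(2/\vartheta)\rceil$ and $J=2L+R$.

For either literal of the pair $(i,l)$, with reading $y$, we have
$$\tau(y)=y+\tfrac12\bigl(1-g_{2l+1}(x_i)\bigr)-\tfrac12,\qquad\psi(y)=(1-y)+\tfrac14\bigl(1-g_{2l+2}(x_i)\bigr)-\tfrac14 .$$
Thus each of $\tau-\vartheta$ and $\psi-\vartheta$ is within $\vartheta/2$ of an expression $\sum_{r\ge1}\alpha_rQ_r-\alpha_0$. Here each $Q_r$ is $g_{j_r}^2$ or $(1-g_{j_r})^2$ at $x_i$, with $j_r\le J$. All $\alpha_r$ are non-negative, $\sum_{r\ge1}\alpha_r\le3$, and $\alpha_0\le1$.

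*The pMDP.* Take one copy of the pMDP of Lemma 20 per parameter, with a common target and sink, and let $\eta=5^{-J}/10$. The state of a literal moves to the state for $Q_r$ with probability $p_r=\eta\alpha_r5^{j_r}$. These probabilities sum to at most $\frac3{10}$. It moves to the target with probability
$$\tfrac12-\eta\alpha_0-\sum_rp_rc_{j_r}\in\bigl[\tfrac1{10},\tfrac12\bigr],$$
and otherwise to the sink. Its value is $\frac12+\eta\bigl(\sum_{r\ge1}\alpha_rQ_r-\alpha_0\bigr)$.

For $\Phi\in\{\Phi_\forall,\Phi_\exists\}$, implement the minima by non-deterministic choices and the averages by uniform distributions. Neither operation increases the error, so
$$\bigl|\mathit{minsol}-\tfrac12-\eta(\Phi-\vartheta)\bigr|\le\eta\vartheta/2 .$$
Put $\varepsilon=\eta\vartheta/2$. Then $\Phi_\forall$ handles lower bounds on $\mathit{minsol}$, and $\Phi_\exists$ handles upper bounds. Exchanging target and sink gives the variants with $\mathit{maxsol}$. ∎

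The case $k=1$ supplies the hardness in the first column of Table 1. Letting $k$ vary gives the optimality of Theorem 13.

**Corollary 21.** Under ETH there is $\delta>0$ such that, for every variant and every $k\ge2$, the gap problem for simple pMDPs with at most $k$ parameters

1. cannot be solved in time $O(N^{\delta k^2})$, even for $\varepsilon=\frac14$;
2. cannot be solved in time $p(N)\,\varepsilon^{-\delta k}$ for any polynomial $p$, even for acyclic pMDPs.

*Proof.* Fix $k$. Theorem 15, applied with $\lfloor k/2\rfloor$ and $t=2$, produces instances of size $2^{O(m/k^2)}\mathrm{poly}(|\varphi|)$, in time of the same form. Theorem 19 produces instances of polynomial size with $1/\varepsilon\le2^{O(m/k)}\mathrm{poly}(|\varphi|)$. The constants in these exponents do not depend on $k$. In item 1 we may assume $\delta k^2\ge1$, since the input has to be read. Either algorithm would thus decide satisfiability in time $2^{O(\delta m)}\mathrm{poly}(|\varphi|)$, contradicting ETH for small $\delta$. ∎

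## 6 The complexity of gap reachability in pMCs

The remaining lower bounds in Table 1 need no non-determinism. Both propositions use $\lambda=\frac12$.

**Proposition 22.** For acyclic simple pMCs, the limit problem is NP-hard, and so is the gap problem for every fixed $\varepsilon<\frac12$.

*Proof.* Use one parameter per variable of $\varphi$. A round selects a clause uniformly and tests its three literals, which succeed with probability $x$ or $1-x$ according to their sign. If all three fail, the run enters the sink. The target is reached after $8Mt$ rounds.

A satisfying assignment reaches the target with probability $1$. By continuity, graph-preserving instantiations come arbitrarily close. If $\varphi$ is unsatisfiable, round any instantiation to a Boolean assignment. A violated clause shows that each round fails with probability at least $\frac1{8M}$, so the target is reached with probability at most $e^{-t}$. Choose $t$ large enough. For upper bounds, exchange target and sink. ∎

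The next proposition shows that, unless $\mathrm{NP}=\mathrm{ETR}$, Theorem 7 extends neither to doubly exponential precision nor to arbitrary labels.

**Proposition 23.** The gap problem is ETR-hard

1. for acyclic simple pMCs with $\varepsilon=2^{-2^b}$;
2. for every fixed $\varepsilon<\frac12$, for pMCs with labels of degree at most four whose parameter spaces are $[0,1]^X$ and $(0,1)^X$.

*Proof.* It is ETR-hard to decide whether a non-negative polynomial $F$ of degree at most four has a zero in the unit cube [22, problem mb4FEAS-c]. By Lemma 4(1), its minimum there is $0$ or at least $\rho=2^{-2^r}$, for a polynomially bounded $r\ge1$. As in [16], introduce $y_1,\dots,y_r\in[0,1]$. Set $y_0=\frac12$ and $e_i=y_i-y_{i-1}^2$. Then $|y_r-\rho|\le2^r\sum_i|e_i|$, and therefore
$$y_r^2\le2\rho^2+2r4^r\sum_ie_i^2.$$
Let $W=F+2r4^r\sum_ie_i^2$. If $F$ has a zero, then $W=0$ and $y_r=\rho$ at some point of the cube. Otherwise, $W-y_r^2\ge\rho-2\rho^2\ge\rho^2$ on the whole cube.

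For the first claim, use Chonev's identity [7]
$$-x_1\cdots x_d=-1+\sum_i(1-x_i)x_{i+1}\cdots x_d$$
to write $y_r^2-W=\sum_{i\ge1}\alpha_i\Pi_i-\alpha_0$. Here all $\alpha_i\ge0$, and each $\Pi_i$ is a product of factors $x$ and $1-x$. Let $C=\lceil2\sum_{i\ge0}\alpha_i\rceil$. Enter a path with success probability $\Pi_i$ with probability $\alpha_i/C$. Move directly to the target with probability $\frac12-\alpha_0/C$, and otherwise to the sink. The reachability probability is $\frac12+(y_r^2-W)/C$. Any margin at most $\rho^2/(2C)$ works, also on the open cube by continuity.

For the second claim, prepend one coin flip per parameter and ignore its outcome. This confines the parameters to the cube. Then use a state that moves to the target with probability $cy_r^2$, moves to the sink with probability $c(tW+y_r^2/t)$, and loops otherwise. Choose $c>0$ so that the loop has probability at least $\frac12$ on the cube. Both exit probabilities are positive on the open cube, and their sum is positive on the closed cube. The odds of the target equal $t$ somewhere if $F$ has a zero, and are at most $1/t$ everywhere otherwise. Choose a large constant $t$ and use continuity.

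In both constructions, exchanging target and sink handles upper bounds. ∎

## 7 Conclusions

We have classified parameter synthesis for reachability at polynomial, exponential and doubly exponential precision. For simple and affine pMDPs, all variants are in NP as long as polynomially many bits separate the optimum from the threshold. With $k$ parameters, the deterministic cost is $(N^k/\varepsilon)^{O(k)}$, and under ETH neither exponent can be improved by more than a constant factor.

We have not determined the leading constant in the exponent $k^2$. Our lower bound for it uses cycles and very small probabilities. It does not apply to parameter regions that stay a constant distance away from the boundary of the cube.

## A Full proofs

### A.1 Preliminaries

**Proof of Lemma 3.** Fix $\sigma$ and stop the chain on entering $T\cup Z_\sigma$, which happens almost surely. Along the stopped chain, an upper potential is a bounded non-negative supermartingale. Optional stopping [21] gives $v(s)\ge D\cdot \mathit{sol}^\sigma_s$. A lower potential is a bounded submartingale that vanishes on $Z_\sigma$, so $v(s)\le D\cdot\mathit{sol}^\sigma_s$. The last claim follows from the Bellman equations and from $\mathit{minsol}_s=0$ for $s\in Z$. ∎

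### A.2 Short certificates for affine pMDPs

**Proof of Lemma 8.** Clear denominators, sort the terms so that $e_1\ge e_2\ge\cdots$, and let $Q$ be the initial value of $\sum_i|q_i|$. While at least two terms remain, proceed as follows.

- If $q_1=0$, delete the first term.
- Otherwise, if $e_1-e_2>\log_2Q$, the first term dominates the rest and determines the sign.
- Otherwise, merge the first two terms into $(q_12^{e_1-e_2}+q_2)2^{e_2}$.

Each merge lengthens the leading coefficient by $O(1+\log Q)$ bits, and the other coefficients do not change. ∎

**Proof of Lemma 9.** We cover $\mathcal P$ by cells on which one scheduler is optimal, following the idea behind the NP bound in [22].

Let $G$ be a set of transitions, which must be the set of all transitions if $\mathcal P=\mathcal P^{\mathrm{gp}}$. Let $\mathcal P_G\subseteq\mathcal P$ consist of the well-defined instantiations with support $G$, and let $\sigma$ be a scheduler. The sets $Z_\sigma$ and $Z$ are constant on $\mathcal P_G$.

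Let $A$ be the transition matrix of $\sigma$, restricted to $S\setminus(T\cup Z_\sigma)$. On $\mathcal P_G$ its spectral radius is less than one, so $p=\det(I-A)>0$. Cramer's rule gives polynomials $p_s$ with $\mathit{sol}^\sigma_s=p_s/p$ on $\mathcal P_G$. These polynomials have degree at most $nN$. After clearing denominators, the absolute values of the coefficients of each matrix entry sum to $2^{O(N)}$. So, after a common positive scaling, $p$ and the $p_s$ have integer coefficients of $N^{O(1)}$ bits.

Let the *cell* $C(G,\sigma)$ consist of the points of $\mathcal P_G$ at which $(p_s/p)_s$ is an upper potential if $f=\mathit{maxsol}$, or a lower potential if $f=\mathit{minsol}$. Multiplying by $p$ describes the cell by $N^{O(1)}$ sign conditions of degree and bit size $N^{O(1)}$. By Lemma 3, $f_s=p_s/p$ on the cell. By the same lemma, every point of $\mathcal P$ lies in the cell given by its support and by a scheduler that is optimal at all states.

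For item 2, apply Lemma 4(1) to the sets of values of $f$ and of $1-f$ on each of the finitely many cells.

For item 1, let $\mathit{val}_0$ satisfy $f\bowtie\lambda'$, and take a cell that contains it. Add the condition $p_{s_\iota}\bowtie\lambda'p$ and a new variable $t>0$. Let $u$ range over the labels and over the differences of two of the functions $0$, $1$ and $p_s/p$. Require $u=0$ if $u[\mathit{val}_0]=0$, and $u\ge t$ if $u[\mathit{val}_0]>0$.

The feasible values of $t$ form an interval from $0$ to some $t^*\in(0,1]$. Lemma 4(1) gives $t^*\ge2^{-BN^{O(k)}}$. A solution with $t=t^*/2$ is the required instantiation. ∎

**Proof of Lemma 12.** Let $a=\lceil\log_2(6n/\theta)\rceil$ and $\beta=1+2^{-a}$. Then $\beta^{3n}\le e^{\theta/2}\le1+\theta\le2$. Every $u\in[2^{-E-1},2]$ lies between two numbers $u^-\le u\le u^+$ of the form $j2^i$, with $2^a\le j\le2^{a+1}$ and $u^+\le\beta u^-$. As sparse numbers, they have size $O(a+\log E)$. Put $0^-=0^+=0$.

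*The instantiation.* Consider the linear system in $x$ which says that all row sums are $1$ and that
$$P_e[\mathit{val}]^-\le P_e[x]\le P_e[\mathit{val}]^+\quad\text{for every transition }e.$$
It is satisfied by $\mathit{val}$. A minimal face of its solution set is the affine space defined by some subsystem of tight constraints [17, Theorem 8.4].

Choose a maximal non-singular square submatrix of that subsystem, and set the variables outside it to zero. This gives a solution $\mathit{val}'$ whose coordinates are rational linear combinations of the right-hand sides. The coefficients of these combinations depend only on the labels and have $N^{O(1)}$ bits. Thus $\mathit{val}'$ consists of sparse numbers of the claimed size. The MDPs $\mathcal M[\mathit{val}]$ and $\mathcal M[\mathit{val}']$ are $\beta$-close. In particular, their supports agree, so $\mathit{val}'\in\mathcal P$.

*The potential.* Let $v=(f_s[\mathit{val}])_s$. In the demonic case, $v$ is a potential of the required kind by Lemma 3. In the angelic case, choose $\sigma$ optimal at all states of $\mathcal M[\mathit{val}]$. Then $v$ is a potential of both kinds for the induced chain.

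The steps $d_i$ of $v$ lie in $[2^{-E},1]$, so $\beta^{\pm3i}d_i\in[2^{-E-1},2]$. Define $c_i$ by
$$c_id_i=(\beta^{-3i}d_i)^-\quad\text{for an upper potential},\qquad c_id_i=(\beta^{3i}d_i)^-\quad\text{for a lower potential}.$$
Then $c_i\in[\beta^{-3i-1},\beta^{-3i}]$ or $c_i\in[\beta^{3i-1},\beta^{3i}]$, respectively. The hypothesis of Lemma 10 holds, and $\kappa\le\beta^{3n}\le1+\theta$. Each value of the resulting potential $v'$ is a sum of at most $n$ of the short numbers $c_id_i$. Inequality (1) gives the bounds on $\nu$. ∎

### A.3 Fixing the number of parameters

**Proof of Proposition 14.** Guess $G$ and $\sigma$ as in the proof of Lemma 9. Compute $p$ and the $p_s$ by interpolation from $N^{O(k)}$ rational determinants [3]. Use Lemma 4(2) to test whether $C(G,\sigma)$ contains a point at which $p_{s_\iota}-\lambda p$ has the required sign. For a pMC there is only one scheduler, and Lemma 4(2) lists the $N^{O(k)}$ realisable supports, so no guess is needed. ∎

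**Proof of Lemma 16.** Put $\tilde h_i=h_i+i\Omega$. These functions satisfy a program of the same shape. An instruction $\ell$ becomes $\ell+i\Omega$, and an argument $h_j+\ell$ becomes $\tilde h_j+\ell+(i-j)\Omega$. All the new forms have non-negative coefficients.

We build states $s_i$ whose minimal reachability probabilities $F_i$ satisfy
$$2^{-i}\le F_i\,2^{\tilde h_i(w)}\le1.$$
Every failed coin flip on a path leads to the sink. If $\tilde h_i$ is a form, then $s_i$ follows the path for that form to the target. Otherwise, build for each argument the path for its form, ending in $s_j$ or $s_{j'}$.

For a maximum, the scheduler chooses between the two paths. Then $F_i$ is the smaller of their values, and the invariant is preserved. For a minimum, a fair coin chooses. Then $F_i$ lies between half the larger value and the larger value, and the invariant holds because $j,j'<i$. The initial state is $s_J$. ∎

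**Proof of Lemma 20.** Let $c_0=0$, and realise $A_0=x^2$ and $B_0=(1-x)^2$ by two coin flips each. Given states with values $A_j$ and $B_j$, add states with values
$$A_{j+1}=\tfrac45\min(A_j,B_j)+5^{-j-1},\qquad B_{j+1}=\tfrac25A_j+\tfrac25B_j .$$
This takes one non-deterministic choice and two constant distributions, whose remaining mass goes to the sink. Put $c_{j+1}=\frac45c_j+5^{-j-1}\in[0,1]$. Induction with (3) gives $A_j=c_j+5^{-j}g_j^2$ and $B_j=c_j+5^{-j}(1-g_j)^2$. ∎
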